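\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{A linear functional for doubly stochastic eigenvalues\\ near roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verbeken and Ginis proved that, near a root of unity of exact order \(q\le N\), the
eigenvalues of doubly stochastic matrices of order \(N\) are exactly the points of the
regular polygon with \(q\lfloor N/q\rfloor\) vertices. We give a short proof. We apply a
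linear functional to the eigenvector equation and look at each permutation separately.
Its contribution either satisfies the side inequality strictly or does not depend on
the eigenvector. The only estimate needed is Jensen's inequality for \(\log\cos\). Their
annulus statement and their bound near a fixed permutation matrix follow as well.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \(N\times N\) matrix with nonnegative entries is doubly stochastic when all its row
sums and column sums equal one. A permutation \(p\) of \(\{1,\ldots,N\}\) gives such a
matrix \(P_p\), acting by \((P_pu)_j=u_{p(j)}\). Birkhoff's theorem \cite{birkhoff}
states that every doubly stochastic matrix is a convex combination
\(A=\sum_pa_pP_p\). In particular its eigenvalues lie in the closed unit disk.
If \(Au=zu\) and \(\ell\) is a linear functional with \(\ell(u)\ne0\), then
\begin{equation}\label{eq:average}
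 z=\sum_pa_p\,\frac{\ell(P_pu)}{\ell(u)} .
\end{equation}

For example, take \(v=(1,i,-1,-i,0)^\top\) and
\(\ell(u)=\frac14\sum_{j=1}^4u_j/v_j\), and consider the square with vertices
\(\pm1,\pm i\). At \(u=v\), the quotient in \eqref{eq:average} is the mean of four
numbers \(v_{p(j)}/v_j\), each of them zero or a vertex. To reach the side from \(-1\)
to \(i\), all four must belong to \(\{-1,i\}\). Their product is then one, which forces
them to be equal. So \(p\) is \((1\,2\,3\,4)\) or its square, and for these two
permutations the quotient is \(i\) or \(-1\) whatever \(u\) is. The other quotients stay
on the inner side of the line through \(-1\) and \(i\) when \(u\) moves a little. Hence no
eigenvalue with an eigenvector near \(v\) lies beyond that line. Is there such a
functional when the nonzero coordinates of \(v\) do not form a regular polygon?

Write \(D_N\) for the set of all eigenvalues of doubly stochastic matrices of order
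\(N\), write \(\Pi_k\) for the convex hull of the \(k\)th roots of unity, and put
\(U_N=\Pi_1\cup\dots\cup\Pi_N\). For \(k\le N\) and \(\zeta=e^{2\pi i/k}\), the matrix of
the cycle \((1\,2\cdots k)\) multiplies
\((1,\zeta,\ldots,\zeta^{k-1},0,\ldots,0)^\top\) by \(\zeta\). Convex combinations of its
powers give all of \(\Pi_k\) on this vector, so \(U_N\subseteq D_N\). The two sets are
equal for \(N\le3\) by Perfect and Mirsky \cite{pm} and for \(N=4\) by Levick, Pereira
and Kribs \cite{lpk}. Mashreghi and Rivard showed that they differ for \(N=5\)
\cite{mr}. Verbeken and Ginis obtain equality for \(N=6\) and \(N\ge450\) with computer
assistance \cite{vglarge}. For every \(N\) they prove the following theorem
\cite[Theorem~1]{vg}, which they trace to the first version of \cite{vglarge}.

\begin{theorem}[Verbeken and Ginis]\label{thm:local}
Fix \(N\ge1\). If \(\omega\) is a root of unity of exact order \(q\le N\) and
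\(M=q\lfloor N/q\rfloor\), then some open disk \(B\) centred at \(\omega\) satisfies
\[
 D_N\cap B=U_N\cap B=\Pi_M\cap B .
\]
Moreover, \(D_N\cap\{|z|>r_N\}=U_N\cap\{|z|>r_N\}\) for some \(r_N\in[0,1)\).
\end{theorem}

The proof in \cite{vg} passes to a limiting eigenvector \(v\), which has at most \(M\)
nonzero coordinates. It then treats separately the permutations that give a strict
bound at \(v\) and those that give equality. We keep this outline, together with the
arguments of \cite{vg} for \(M\le2\) and for the annulus. Most of the work there goes
into the quadratic sum \(\sum_j\bar u_ju_{p(j)}\) over the support
\(\supp v=\{j:v_j\ne0\}\). At \(v\) this sum is split into cycles and three kinds of
paths. The longest path requires the spectrum of a tridiagonal matrix, an inertia
argument and the solution of a recurrence. A further numerical range argument handles
equality.

We replace all of these steps by \eqref{eq:average} and one product inequality,
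Lemma~\ref{lem:product}. That inequality is classical. It is a form of the angle bound
of Dmitriev and Dynkin for convex polygons \cite{dd,besenyei}, and Kellogg and Stephens
gave the corresponding eigenvalue bound in terms of the cycles of a directed graph
\cite{ks}. Our proof of it is the computation in \cite[Lemma~3.1]{vgtoeplitz}. In that
paper Verbeken and Ginis use it to bound the directions from which eigenvalues of
row-stochastic matrices approach \(\omega\). They also prove local equality with
\(\Pi_N\) for matrices that are circulant outside a few rows
\cite[Theorems~3.2 and~4.1]{vgtoeplitz}. A bound on directions does not give
Theorem~\ref{thm:local}, since the arcs of Karpelevi\v{c} \cite{karp} can be tangent to a
side from outside.

Our contribution is the choice of functional. We average \(u_j/v_j\) over a set \(S\) of
rows, in general smaller than the support, for which the side inequality at \(v\) holds
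term by term. Lemma~\ref{lem:product} is used in Section~\ref{sec:rows} to find \(S\). It
is used again in Section~\ref{sec:nearby} to show that equality at \(v\) makes the
quotient in \eqref{eq:average} constant.

\section{A product inequality for one side of a polygon}\label{sec:product}

In the three lemmas below, \(M\ge3\) is any integer and \(\alpha\) is either \(\pi/M\) or
\(-\pi/M\). Define the real-linear function
\[
 h(w)=\frac{\Re(e^{-i\alpha}w)}{\cos\alpha}\qquad(w\in\mathbb C).
\]
The line \(h=1\) passes through the adjacent vertices \(1\) and \(e^{2i\alpha}\) of
\(\Pi_M\), and \(h(0)=0\). Near a vertex, a convex polygon is cut out by the two sides that
meet there. If \(\omega^M=1\), then \(\omega\Pi_M=\Pi_M\), so for \(z\) close to \(\omega\)
\begin{equation}\label{eq:sides}
 z\in\Pi_M\quad\Longleftrightarrow\quad
 h(z/\omega)\le1\ \text{ for both signs of }\alpha .
\end{equation}

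\begin{lemma}\label{lem:product}
Let \(1\le m\le M\). If \(w_1\cdots w_m=1\) and \(h(w_k)\ge1\) for every \(k\), then
\(w_1=\dots=w_m\) and \(h(w_1)=1\).
\end{lemma}

\begin{proof}
Since \(h(w_k)>0\), we can write \(w_k=|w_k|e^{i\theta_k}\) with
\(|\theta_k-\alpha|<\pi/2\). The mean \(\theta\) of these angles is an integer multiple of
\(2\pi/m\). Thus \(\theta=0\) or \(|\theta|\ge2|\alpha|\), and in both cases
\(|\alpha|\le|\theta-\alpha|<\pi/2\). The moduli have product one and \(\log\cos\) is
strictly concave on \((-\pi/2,\pi/2)\), so
\[
 1\le\prod_{k=1}^m h(w_k)
  =\prod_{k=1}^m\frac{\cos(\theta_k-\alpha)}{\cos\alpha}
  \le\left(\frac{\cos(\theta-\alpha)}{\cos\alpha}\right)^{m}\le1 .
\]
Equality holds throughout. This gives \(h(w_k)=1\) and \(\theta_k=\theta\) for every
\(k\), and these two equations determine \(w_k\).
\end{proof}

\section{Choosing the rows}\label{sec:rows}

In the opening example every ratio \(v_k/v_j\) with \(v_j\ne0\) lay in the square. For a
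general \(v\) we work with one side at a time and keep only some of the
denominators \(v_j\).

\begin{lemma}\label{lem:rows}
Let \(r\) be a permutation and suppose that \(P_rv=\omega v\), where \(|\omega|=1\) and
\(1\le|\supp v|\le M\). There is a nonempty set \(S\subseteq\supp v\) with \(r(S)=S\) such
that, for \(j\in S\) and \(1\le k\le N\),
\[
 h(v_k/v_j)\le1,\qquad\text{with equality only if }k\in S .
\]
\end{lemma}

\begin{proof}
For \(j,k\in\supp v\), draw an arrow \(j\to k\) when \(h(v_k/v_j)\ge1\). Let \(R(j)\)
consist of \(j\) and all indices that can be reached from \(j\) along arrows. Let \(S\) be
the set of all \(j\in\supp v\) for which \(|R(j)|\) is least. Since
\(v_{r(j)}=\omega v_j\), the map \(r\) permutes the support and preserves the ratios. It is
therefore an automorphism of this directed graph, and \(r(S)=S\).

Suppose that \(j\in S\) and \(h(v_k/v_j)\ge1\). Then \(v_k\ne0\) and \(j\to k\), so
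\(R(k)\subseteq R(j)\). By minimality \(R(k)=R(j)\), which gives \(k\in S\) and
\(j\in R(k)\). The arrow \(j\to k\) and a shortest path from \(k\) back to \(j\), empty if
\(k=j\), form a cycle with at most \(M\) arrows. The ratios along this cycle have product
one. Lemma~\ref{lem:product} gives \(h(v_k/v_j)=1\).
\end{proof}

\begin{example}[A rhombus in order five]
Take \(M=4\) and \(\alpha=\pi/4\), so that \(h(w)=\Re w+\Im w\). Let
\(v=(1,ti,-1,-ti,0)^\top\) with \(0<t\le1\), and let \(r=(1\,3)(2\,4)\) and \(\omega=-1\).
For \(t=1\) the arrows other than loops are \(1\to2\to3\to4\to1\), and \(S\) is the whole
support. For \(t<1\) only \(2\to3\) and \(4\to1\) remain, both with \(h=1/t>1\).
Rows \(2\) and \(4\) are discarded and \(S=\{1,3\}\).
\end{example}

\section{The functional at nearby eigenvectors}\label{sec:nearby}

With these rows, the argument of the opening example goes through.

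\begin{lemma}\label{lem:nearby}
Let \(v\), \(r\) and \(\omega\) be as in Lemma~\ref{lem:rows}. Then \(v\) has a
neighbourhood \(V\) such that \(h(z/\omega)\le1\) whenever \(Au=zu\) with \(A\) doubly
stochastic and \(u\in V\).
\end{lemma}

\begin{proof}
Take \(S\) from Lemma~\ref{lem:rows} and put
\[
 \ell(u)=\frac1{|S|}\sum_{j\in S}\frac{u_j}{v_j},\qquad
 f_p(u)=\frac{\ell(P_pu)}{\omega\,\ell(u)} .
\]
As \(\ell(v)=1\), each \(f_p\) is defined and continuous near \(v\). By
\eqref{eq:average}, \(z/\omega\) is a convex combination of the finitely many numbers
\(f_p(u)\). It is therefore enough to fix \(p\) and prove \(h(f_p(u))\le1\) for all \(u\)
near \(v\).

The value \(f_p(v)\) is the mean of the numbers
\[
 w_j=\frac{v_{p(j)}}{\omega v_j}=\frac{v_{p(j)}}{v_{r(j)}}\qquad(j\in S).
\]
Since \(r(j)\in S\), Lemma~\ref{lem:rows} gives \(h(w_j)\le1\). If one of these
inequalities is strict, then \(h(f_p(v))<1\) and we are done by continuity.

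Otherwise every \(h(w_j)\) equals one, and Lemma~\ref{lem:rows} gives
\(p(S)\subseteq S\). Now both \(p\) and \(r\) permute \(S\), so \(\prod_{j\in S}w_j=1\). By
Lemma~\ref{lem:product} the \(w_j\) have a common value \(w\), with \(h(w)=1\). For every
\(u\in\mathbb C^N\),
\[
 \frac{\ell(P_pu)}{\omega}
 =\frac1{|S|}\sum_{j\in S}\frac{u_{p(j)}}{\omega v_j}
 =\frac w{|S|}\sum_{j\in S}\frac{u_{p(j)}}{v_{p(j)}}
 =w\,\ell(u).
\]
Thus \(f_p\) is the constant \(w\), and \(h(f_p(u))=1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We prove the following assertion.
\begin{quote}
If \(z_n\in D_N\) and \(z_n\to\omega\) with \(|\omega|=1\), then \(\omega\) is a root of
unity of exact order \(q\le N\), and \(z_n\in\Pi_M\) for infinitely many \(n\), where
\(M=q\lfloor N/q\rfloor\).
\end{quote}
Since \(\Pi_M\subseteq U_N\subseteq D_N\), this gives both parts of the theorem. Indeed,
if there were no disk \(B\), a sequence in \(D_N\setminus\Pi_M\) would converge to
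\(\omega\). If there were no radius \(r_N\), a sequence in \(D_N\setminus U_N\) would have
\(|z_n|\to1\), and a subsequence would converge to a point of the unit circle.

Choose doubly stochastic \(A_n\) and Euclidean unit vectors \(u^{(n)}\) with
\(A_nu^{(n)}=z_nu^{(n)}\). By compactness we may pass to a subsequence with \(A_n\to A\)
and \(u^{(n)}\to v\), where \(A\) is doubly stochastic. The unit vector \(\omega v=Av\) is a
convex combination of the unit vectors \(P_pv\). The Euclidean ball is strictly convex,
so \(P_rv=\omega v\) for some permutation \(r\). It follows that \(\supp v\) is a nonempty
union of cycles of \(r\), and that the length \(m\) of each of them satisfies
\(\omega^m=1\). Hence \(\omega\) has exact order \(q\le N\), and \(|\supp v|\) is a multiple
of \(q\). In particular \(|\supp v|\le M\).

If \(M\ge3\), apply Lemma~\ref{lem:nearby} with each sign of \(\alpha\). By
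\eqref{eq:sides}, \(z_n\in\Pi_M\) for large \(n\).

If \(M=1\), then \(N=1\) and \(z_n=1\). If \(M=2\), then either \(N=2\), or \(N=3\) and
\(\omega=-1\). Every \(A_n\) has the eigenvalue \(1\), so a nonreal \(z_n\) requires \(N=3\)
and \(1+2\Re z_n=\tr A_n\ge0\). This is impossible near \(-1\). Thus
\(z_n\in[-1,1]=\Pi_2\) for large \(n\).
\end{proof}

\section{Matrices close to a given permutation matrix}\label{sec:fixed}

In Lemma~\ref{lem:nearby} the integer \(M\ge3\) only has to bound the size of the support.
We can therefore repeat the deduction of \cite[Corollary~7.1]{vg}. Applied to
\((1-t)P+tR\) with \(R\) doubly stochastic and \(t\) small, it gives the endpoint conjecture
of Johnson, Newman and Spitkovsky, as stated in \cite[Section~1]{vg}.

\begin{corollary}[Verbeken and Ginis]\label{cor:fixed}
Let \(\omega\) be an eigenvalue of \(P=P_r\), of exact order \(q\). Let \(L\) be the number
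of indices lying on cycles of \(r\) whose length is a multiple of \(q\). There is an
\(\varepsilon>0\) such that, if \(A\) is doubly stochastic and \(\|A-P\|<\varepsilon\),
then every eigenvalue \(z\) of \(A\) with \(|z-\omega|<\varepsilon\) lies in \(\Pi_L\).
\end{corollary}

\begin{proof}
For \(q=1\) we have \(L=N\), and Theorem~\ref{thm:local} applies. Let \(q\ge2\), and suppose
that doubly stochastic matrices \(A_n\to P\) have eigenvalues \(z_n\notin\Pi_L\) with
\(z_n\to\omega\). Along a subsequence, corresponding unit eigenvectors converge to a
vector \(v\) with \(Pv=\omega v\). As above, \(\supp v\) is a union of cycles whose lengths
are multiples of \(q\), so \(|\supp v|\le L\). Also \(\omega^L=1\). If \(L\ge3\), then
Lemma~\ref{lem:nearby} and \eqref{eq:sides}, with \(M=L\), give a contradiction. If
\(L=2\), then \(\omega=-1\) is a simple eigenvalue of \(P\). But \(z_n\notin[-1,1]\), so
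\(z_n\) and \(\bar z_n\) are distinct eigenvalues of \(A_n\) that both tend to \(-1\). This
is again a contradiction.
\end{proof}

\smallskip\noindent\textbf{Use of AI tools.}
This proof and its exposition were produced by Claude, an AI system. No step relies on
a machine computation.

\begin{thebibliography}{99}

\bibitem{besenyei}
\'A. Besenyei, The Brocard angle and a geometrical gem from Dmitriev and Dynkin,
\emph{Amer. Math. Monthly} \textbf{122} (2015), 495--499.

\bibitem{birkhoff}
G. Birkhoff, Tres observaciones sobre el \'algebra lineal,
\emph{Univ. Nac. Tucum\'an Rev. Ser. A} \textbf{5} (1946), 147--151.

\bibitem{dd}
N. Dmitriev and E. Dynkin, On characteristic roots of stochastic matrices,
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{10} (1946), 167--184.

\bibitem{karp}
F. I. Karpelevi\v{c}, On the characteristic roots of matrices with nonnegative elements,
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{15} (1951), 361--383.

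\bibitem{ks}
R. B. Kellogg and A. B. Stephens, Complex eigenvalues of a non-negative matrix with a
specified graph, \emph{Linear Algebra Appl.} \textbf{20} (1978), 179--187.

\bibitem{lpk}
J. Levick, R. Pereira and D. W. Kribs, The four-dimensional Perfect--Mirsky conjecture,
\emph{Proc. Amer. Math. Soc.} \textbf{143} (2015), 1951--1956.

\bibitem{mr}
J. Mashreghi and R. Rivard, On a conjecture about the eigenvalues of doubly stochastic
matrices, \emph{Linear Multilinear Algebra} \textbf{55} (2007), 491--498.

\bibitem{pm}
H. Perfect and L. Mirsky, Spectral properties of doubly-stochastic matrices,
\emph{Monatsh. Math.} \textbf{69} (1965), 35--57.

\bibitem{vg}
B. Verbeken and V. Ginis, The eigenvalue region of doubly stochastic matrices near roots
of unity, arXiv:2611.35235 (2026). Also listed under the title \emph{Eigenvalues of doubly
stochastic matrices near permutation matrices}.

\bibitem{vglarge}
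B. Verbeken and V. Ginis, Eigenvalues of doubly stochastic matrices in large orders,
arXiv:2611.30905 (2026).

\bibitem{vgtoeplitz}
B. Verbeken and V. Ginis, Spectra of stochastic matrices with a Toeplitz interior,
arXiv:2610.42072 (2026).

\end{thebibliography}

\end{document}
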